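\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\bfk{\mathbf{k}}
\def\bfm{\mathbf{m}}
\def\one{\mathbf{1}}
\def\Der{\mathrm{Der}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}

\title{The exponents of two-dimensional multiarrangements\\
and the classification of universal derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
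The exponents $d_1\le d_2$ of a multiarrangement of $n$ lines in $\C^2$
depend on the position of the lines. For every multiplicity we determine
exactly which exponents occur. We prove that the arrangements with given
non-generic exponents form a smooth subvariety of $M_{0,n}$ of pure
codimension $d_2-d_1-1$, and we describe its closure and the singular locus
of the closure. The method is to regard a derivation as a self-map of
projective space. We also show that the universal derivations in dimension
two are classified by connected plane graphs, and we determine all the
multiplicities, equivariant or not, which admit a universal derivation on an
irreducible Coxeter arrangement of rank at least three.
\end{abstract}

\section{Introduction}

Let $V=\C^\ell$, let $S=\C[x_1,\dots,x_\ell]$ be its coordinate ring, and
put $\Der_S=\bigoplus_i S\partial_{x_i}$. An \textbf{arrangement} $\A$ is a
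finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$. We assume that
their intersection is $\{0\}$. For a \textbf{multiplicity}
$\bfm\colon\A\to\Z_{\ge0}$, write $|\bfm|=\sum_H\bfm(H)$ and
$Q^{\bfm}=\prod_H\alpha_H^{\bfm(H)}$. Following Ziegler \cite{Z}, put
\[
D(\A,\bfm):=\{\theta\in\Der_S\mid
\theta(\alpha_H)\in\alpha_H^{\bfm(H)}S\ \text{ for all } H\in\A\}.
\]
The degree of a homogeneous derivation is the degree of its coefficients.
When $D(\A,\bfm)$ is free, the degrees of a homogeneous basis are the
\textbf{exponents} of $(\A,\bfm)$. For $\ell=2$ the module is always free,
and its exponents $d_1\le d_2$ satisfy $d_1+d_2=|\bfm|$. By Yoshinaga's
criterion \cite{Y05}, these two numbers are the only information beyond the
intersection lattice that is needed to decide the freeness of an
arrangement in $\C^3$.

Suppose that $\A=\{H_1,\dots,H_n\}$ consists of $n\ge3$ lines and that
$m_i:=\bfm(H_i)>0$. By Wakefield and Yuzvinsky \cite{WY}, the exponents are
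$(|\bfm|-m_i,m_i)$ if $2m_i>|\bfm|$, and $(|\bfm|-n+1,n-1)$ if
$|\bfm|<2n-2$. So the case to study is
\begin{equation}\label{range}
2\max_i m_i\le|\bfm|\qquad\text{and}\qquad 2n-2\le|\bfm|.
\end{equation}
In this range $d_2-d_1\le1$ for generic lines \cite{WY}, and
$d_2-d_1\le n-2$ for all lines by a theorem of Abe \cite{Abe}. Abe and
Numata \cite{AN} studied how the exponents vary with $\bfm$. Wakamiko
computed them for three lines \cite{W07} and for the equivariant
multiplicities on dihedral arrangements \cite{W11}. Further cases are
treated in \cite{M25,M26,MN}. To our knowledge, it has not been determined
which exponents are possible for a given $\bfm$, nor how large the set of
arrangements having them is. Our main result answers both questions.

Ordered arrangements of $n$ lines up to linear equivalence are parametrized
by the smooth variety $M_{0,n}$ of dimension $n-3$. For an integer
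$d\le|\bfm|/2$, let $\Sigma_d\subseteq M_{0,n}$ be the set where the
exponents are $(d,|\bfm|-d)$. Define
\[
b(\bfm):=\max\Bigl\{\,\max_i m_i,\quad n-1,\quad \#\{i\mid m_i\ge2\},\quad
\Bigl\lceil\frac{|\bfm|-n+2}{2}\Bigr\rceil\,\Bigr\}.
\]

\begin{theorem}\label{main}
Let $n\ge3$ and let $\bfm\in\Z_{>0}^n$ satisfy \eqref{range}.

{\rm(1)} For $d\le|\bfm|/2$, the set $\Sigma_d$ is nonempty if and only if
$d\ge b(\bfm)$.

{\rm(2)} The set $\Sigma_{\lfloor|\bfm|/2\rfloor}$ is open and dense. If
$b(\bfm)\le d<\lfloor|\bfm|/2\rfloor$, then $\Sigma_d$ is a smooth locally
closed subvariety of pure codimension $|\bfm|-2d-1$.

{\rm(3)} If $b(\bfm)\le d<\lfloor|\bfm|/2\rfloor$, then the closure of
$\Sigma_d$ is $\bigcup_{d'\le d}\Sigma_{d'}$. It is normal and
Cohen--Macaulay, and its singular locus is $\bigcup_{d'<d}\Sigma_{d'}$.
\end{theorem}

The genericity theorem of \cite{WY} is the statement about the largest
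stratum. Abe's inequality says that the codimension $d_2-d_1-1$ cannot
exceed $\dim M_{0,n}$. We use neither result in the proof.

The strata of dimension zero come from universal derivations. For
$\theta,\zeta\in\Der_S$ put
$\nabla_\theta\zeta=\sum_i\theta(\zeta(x_i))\partial_{x_i}$. Let
$\bfk\colon\A\to\Z_{\ge0}$. A homogeneous $\zeta\in D(\A,\bfk+\one)$ is
\textbf{$\bfk$-universal} if
\[
\Der_S\longrightarrow D(\A,\bfk),\qquad\theta\longmapsto\nabla_\theta\zeta
\]
is bijective. Such derivations were first constructed by Yoshinaga
\cite{Y02}. Wakamiko \cite{W11} formulated the notion for invariant
derivations on Coxeter arrangements, and \cite{ARSY,AMRW} extended it to
all arrangements. We use the convention of \cite{AMRW}, so a derivation
called $\bfk$-universal in \cite{W11} is $2\bfk$-universal here. Abe,
Maehara, R\"ohrle and Wiesner \cite{AMRW} characterize universality in
dimension two by a condition on the exponents. In dimension three their
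results include the deleted $A_3$ arrangement and the supersolvable
multiplicities on $A_3$. We obtain the following two classifications.

\begin{theorem}\label{graphs}
The linear equivalence classes of two-dimensional multiarrangements
$(\A,\bfk)$ with $\bfk>0$ which admit a $\bfk$-universal derivation are in
bijection with the connected loopless graphs embedded in the sphere which
have at least one edge. Multiple edges are allowed, and graphs are taken up
to orientation-preserving homeomorphisms. The lines of $\A$ correspond to
the vertices, and $\bfk$ gives the degrees of the vertices.
\end{theorem}

\begin{theorem}\label{coxeter}
An irreducible Coxeter arrangement of rank $\ell\ge3$ admits a
$\bfk$-universal derivation if and only if $\bfk$ appears in
Table~\ref{T1}.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|c|l|l|}
\hline
type & multiplicity $\bfk$ & integer parameters\\
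\hline
$A_\ell$ & $\bfk(x_i-x_j)=a_i+a_j$ & $a_0,\dots,a_\ell\ge0$\\
\hline
$B_\ell$ & $\bfk(x_i\pm x_j)=a_i+a_j$, & $a_1,\dots,a_\ell\ge0$,\\
 & $\bfk(x_i)=2(a_i+s)$ & $s\ge-\min_i a_i$\\
\hline
$F_4$ & $2a$ on one orbit, $2a'$ on the other & $a,a'\ge0$\\
\hline
$D_\ell\ (\ell\ge4),\ E_6,E_7,E_8,H_3,H_4$ & $\bfk\equiv2a$ & $a\ge0$\\
\hline
\end{tabular}
\caption{The multiplicities admitting a universal derivation}\label{T1}
\end{table}

The paper is arranged as follows. In Section 2 we study universal
derivations in any dimension; the key point is that universality passes to
irreducible localizations. In Section 3 we attach the rational map $f/g$ to
a derivation $f\partial_{x_1}+g\partial_{x_2}$. This gives
Theorem~\ref{graphs} and a congruence modulo $4$ for real arrangements.
Section 4 contains the proof of Theorem~\ref{main}, whose main step is the
transversality statement in Proposition~\ref{transversal}. We prove
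Theorem~\ref{coxeter} in Section 5 and summarize the exponents in Section 6.

\medskip
\noindent\textbf{Remark.}
Several tools come from complex dynamics. The existence and classification
of critically fixed rational maps are due to Cordwell, Gilbertson,
Nuechterlein, Pilgrim and Pinella \cite{CGNPP} and to Hlushchanka \cite{H}.
Our part in Theorem~\ref{graphs} is the identification of these maps with
universal derivations. Lemma~\ref{contraction} is Thurston's contraction
argument \cite{DH}, and its use for transversality follows Epstein
\cite{E}. Our derivations may have common factors, so that the degree of
$f/g$ is not constant on a stratum. For this reason we prove
transversality directly.

\section{Universal derivations}

We regard $\zeta\in\Der_S$ as the polynomial map
$(\zeta(x_1),\dots,\zeta(x_\ell))\colon V\to V$ and write $J(\zeta)$ for
its Jacobian determinant. If $\zeta\in D(\A,\one)$, this map sends each
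$H\in\A$ into itself. The symbol $\doteq$ means equality up to a nonzero
scalar, and $E=\sum_ix_i\partial_{x_i}$ is the Euler derivation.

\begin{theorem}[Saito's criterion \cite{Z}]\label{saito}
For $\theta_1,\dots,\theta_\ell\in D(\A,\bfm)$, the polynomial
$\det[\theta_j(x_i)]$ is divisible by $Q^{\bfm}$. These derivations form a
basis if and only if $\det[\theta_j(x_i)]\doteq Q^{\bfm}$.
\end{theorem}

\begin{lemma}\label{jacobian}
Let $\zeta\in D(\A,\bfk+\one)$ be homogeneous of degree $d$, and write
$\zeta(\alpha_H)=\alpha_H^{\bfk(H)+1}u_H$.

{\rm(1)} $\zeta$ is $\bfk$-universal if and only if
$J(\zeta)\doteq Q^{\bfk}$. This holds if and only if $J(\zeta)\ne0$ and
$\ell(d-1)=|\bfk|$.

{\rm(2)} If $\zeta$ is $\bfk$-universal and $H\in\A$, then
\[
(u_H|_H)\,J(\zeta|_H)\doteq\prod_{H'\ne H}(\alpha_{H'}|_H)^{\bfk(H')}.
\]
In particular, $u_H|_H\ne0$ and $\bfk(H)\le|\bfk|/\ell$.
\end{lemma}

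\begin{proof}
Each $\nabla_{\partial_{x_j}}\zeta$ lies in $D(\A,\bfk)$, so (1) follows
from Theorem~\ref{saito}. For (2), take $x_1=\alpha_H$. Divide the first
row of the Jacobian matrix by $x_1^{\bfk(H)}$ and put $x_1=0$. This row
becomes $((\bfk(H)+1)u_H|_H,0,\dots,0)$, and (2) follows from (1).
\end{proof}

Let $X$ be an intersection of members of $\A$, of codimension $r>0$. We
view the \textbf{localization} $\A_X=\{H\in\A\mid H\supseteq X\}$ as an
arrangement in $V/X$, and we write $\bfk_X$ for the restriction of $\bfk$.
It is irreducible if it is not a product of arrangements in two nonzero
spaces. Choose coordinates $y_1,\dots,y_r,z_1,\dots,z_{\ell-r}$ with
$X=\{y=0\}$, and expand
\[
\zeta^X:=\sum_{i=1}^r\zeta(y_i)\partial_{y_i}=\sum_j\zeta_j(y;z),
\]
where $\zeta_j$ is homogeneous of degree $j$ in $y$.

\begin{proposition}\label{local}
Suppose that $\zeta$ is $\bfk$-universal and that $\A_X$ is irreducible.
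Let $z_0\in X$ lie on no member of $\A\setminus\A_X$. Then the first
nonzero term $\zeta_j(y;z_0)$ exists and is $\bfk_X$-universal for $\A_X$.
Its degree is $j=1+|\bfk_X|/r$.
\end{proposition}

\begin{proof}
Consider the $\C[y]$-module $M=D(\A_X,\bfk_X)$ and the ideal
$I=(y_1,\dots,y_r)$. The module $D(\A_X,\bfk_X+\one)$ is zero in degree
zero. Its elements $\eta$ of degree $j>0$ satisfy
$j\eta=\sum_iy_i\nabla_{\partial_{y_i}}\eta$. Hence
\[
D(\A_X,\bfk_X+\one)\subseteq IM.
\]
The forms defining $\A_X$ depend only on $y$. So $\zeta^X$ and its partial
derivatives with respect to $z$, evaluated at $z_0$, lie in
$D(\A_X,\bfk_X+\one)$.

Let $\theta\in M$ and $c=\prod_{H\notin\A_X}\alpha_H^{\bfk(H)}$. Then
$c\,\theta$ lies in $D(\A,\bfk)$, so it is an $S$-linear combination of the
partial derivatives of $\zeta$. Take the $y$-components and put $z=z_0$.
Since $c(0,z_0)\ne0$, we find that the $r$ derivations
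$\nabla_{\partial_{y_i}}\zeta^X(y;z_0)$ span $M/IM$. As $M$ is graded of
rank $r$, it is free. Also $\zeta^X(y;z_0)\ne0$. If $\eta=\zeta_j(y;z_0)$
is its first nonzero term, then $j-1$ is the lowest degree of $M$. Thus any
$\C$-linearly independent elements of $M$ of degree $j-1$ are part of a
basis.

Let $K=\{v\in V/X\mid\nabla_v\eta=0\}$, and let $U\ne0$ be the linear span
of the image of the map $\eta$. By the last paragraph, the Jacobian matrix
of $\eta$ has generic rank $r-\dim K$. So $\dim U\ge r-\dim K$. Let
$H\in\A_X$. If $\eta(\alpha_H)=0$, then $H\supseteq U$. Otherwise
$\alpha_H$ divides a nonzero polynomial which is invariant under
translations by $K$, and then $H\supseteq K$. It follows that $U\cap K=0$
and $V/X=U\oplus K$, and that $\A_X$ is a product for this decomposition.
Irreducibility gives $K=0$. Therefore the $\nabla_{\partial_{y_i}}\eta$
form a basis of $M$. The value of $j$ comes from Lemma~\ref{jacobian}.
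\end{proof}

The next relation has the same form as the one satisfied by the weights of
a Dunkl system \cite{CHL}.

\begin{proposition}\label{linear}
Let $\ell\ge3$ and suppose that a $\bfk$-universal derivation exists. Then,
for every $H\in\A$,
\[
\frac{|\bfk|}{\ell}-\bfk(H)=\sum_X\Bigl(\frac{|\bfk_X|}{2}-\bfk(H)\Bigr),
\]
where $X\subset H$ runs over the intersections of codimension two with
$|\A_X|\ge3$.
\end{proposition}

\begin{proof}
The left side is the degree of $u_H|_H$. By Lemma~\ref{jacobian} (2), this
polynomial vanishes only along the intersections $X=H\cap H'$. We compute
its order $\nu_X$ along each of them.

If $|\A_X|\ge3$, then $\A_X$ is irreducible. By Proposition~\ref{local},
the lowest term of $u_H$ with respect to $y$ has degree
$|\bfk_X|/2-\bfk(H)$. This term does not vanish on $H$, by
Lemma~\ref{jacobian} (2) applied to $\A_X$. Hence
$\nu_X=|\bfk_X|/2-\bfk(H)$.

If $\A_X=\{H,H'\}$, then $\nu_X+\ord_XJ(\zeta|_H)=\bfk(H')$ by
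Lemma~\ref{jacobian} (2). The component $\zeta(\alpha_{H'})|_H$ of
$\zeta|_H$ vanishes to order at least $\bfk(H')+1$ along $X$. So
$\ord_XJ(\zeta|_H)\ge\bfk(H')$, and $\nu_X=0$.
\end{proof}

\section{Critically fixed rational maps}

In Sections 3 and 4 we take $\ell=2$ and view $\A$ as a set of points of
$\PP^1$. A nonzero homogeneous derivation
$\theta=f\partial_{x_1}+g\partial_{x_2}$ defines a rational map
\[
R_\theta=[f:g]\colon\PP^1\longrightarrow\PP^1 .
\]
A linear change of coordinates replaces $R_\theta$ by a conjugate. If
$\alpha=x_1-px_2$, then $\theta(\alpha)=f-pg$. Hence, when $f$ and $g$ are
coprime and $m\ge1$,
\begin{equation}\label{dictionary}
\theta(\alpha)\in\alpha^mS\iff
R_\theta\text{ fixes $p$ with local degree at least $m$.}
\end{equation}
In the coprime case $J(\theta)$ defines the ramification divisor of
$R_\theta$. The multiplicity of a critical point is its local degree minus
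one. A rational map is \textbf{critically fixed} if it fixes all its
critical points.

\begin{theorem}\label{dynamics}
Let $d\ge2$.

{\rm(1) (\cite{CGNPP})} Suppose that $k_1+\dots+k_r=2d-2$ and
$1\le k_i\le d-1$. There is a critically fixed map of degree $d$ whose
critical points have multiplicities $k_1,\dots,k_r$ if and only if
$r\le d$.

{\rm(2) (\cite[Theorem 2 and Section 5]{H})} The conjugacy classes of
critically fixed maps of degree $d$ correspond bijectively to the
isomorphism classes of connected loopless graphs with $d-1$ edges embedded
in the oriented sphere. Critical points and their multiplicities correspond
to vertices and their degrees.

{\rm(3)} A critically fixed map of degree $d$ has $d+1$ distinct fixed
points.
\end{theorem}

Part (3) is classical: a multiple fixed point is parabolic, and so it
attracts an infinite critical orbit \cite[\S10]{Mil}.

\begin{proposition}\label{critfixed}
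Let $\zeta=f\partial_{x_1}+g\partial_{x_2}$ be homogeneous of degree
$d\ge1$. Then $\zeta$ is $\bfk$-universal if and only if $f$ and $g$ are
coprime, $R_\zeta$ fixes each $H\in\A$ with local degree $\bfk(H)+1$, and
$R_\zeta$ has no critical point outside $\A$. If $|\A|\ge3$, such a $\zeta$
is unique up to a scalar.
\end{proposition}

\begin{proof}
Let $\zeta$ be $\bfk$-universal. At a point $v$ outside the lines, the
Jacobian matrix is invertible and sends $v$ to $d\cdot\zeta(v)$, so
$\zeta(v)\ne0$. On a line $H\in\A$ we have $\zeta|_H\ne0$ by
Lemma~\ref{jacobian} (2). Hence $f$ and $g$ are coprime. Both implications
now follow from \eqref{dictionary} and Lemma~\ref{jacobian} (1).

If $\zeta$ and $\zeta'$ are both $\bfk$-universal, the determinant of their
coefficients has degree $|\bfk|+2$ and is divisible by $Q^{\bfk+\one}$. For
$|\A|\ge3$ it is therefore zero, and coprimality gives $\zeta'\doteq\zeta$.
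\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
Send $(\A,\bfk)$ to the conjugacy class of the critically fixed map
$R_\zeta$. The class does not depend on $\zeta$. This is clear for
$|\A|\ge3$, and for $|\A|=2$ the map is conjugate to $x\mapsto x^d$.
Conversely, a critically fixed map of degree at least two gives back
$(\A,\bfk)$ as its ramification divisor, by Proposition~\ref{critfixed}.
Now use Theorem~\ref{dynamics} (2).
\end{proof}

For real lines there is an additional obstruction. Its proof uses the net
of a real rational map, as in Eremenko and Gabrielov \cite{EG}.

\begin{proposition}\label{modfour}
Let $n\ge4$ be even, and let $\A$ consist of points $p_1,\dots,p_n$ of
$\PP^1(\R)$ in cyclic order. If a $\bfk$-universal derivation exists, then
\[
\sum_{i=1}^n(-1)^i\,\bfk(p_i)\equiv0\pmod4 .
\]
\end{proposition}

\begin{proof}
By uniqueness, the map $R=R_\zeta$ is real. Put
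$\Gamma=R^{-1}(\PP^1(\R))$, and let $\HH^{\pm}$ be the upper and lower
half-planes. Call the components of $\Gamma\cap\HH^+$ \emph{chords}, and
those of $\HH^+\setminus\Gamma$ \emph{faces}. All the critical points are
among the $p_i$. So the chords are smooth curves which can end only at
these points, and exactly $\bfk(p_i)$ ends of chords arrive at $p_i$.

All the critical values are real. Hence $R$ maps each face conformally onto
$\HH^+$ or $\HH^-$, and we call the face positive or negative accordingly.
The inverse branch extends continuously to the closed half-plane. The
extension is injective, being a right inverse of $R$. So each face is a
Jordan domain. Each chord lies between one positive and one negative face.
The closure of a chord is not a closed curve. Otherwise it would be the
whole boundary of both adjacent faces, which is impossible since both lie
in $\HH^+$.

Let $\Omega$ be a negative face. The points $p_i$ on $\partial\Omega$ have
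the same cyclic order on $\partial\Omega$ as on $\partial\HH^+$. The map
$R$ fixes them and carries this order to the order on $\partial\HH^-$,
which is the opposite one. So there are at most two of them, and by the
last paragraph there are exactly two, say $p_i$ and $p_j$.

Now count the ends of chords, with sign $(-1)^i$ at $p_i$, one negative
face at a time. If $\partial\Omega$ consists of two chords, it contributes
$2((-1)^i+(-1)^j)\in4\Z$. Otherwise it consists of one chord and a real
segment between consecutive points, and it contributes $0$.
\end{proof}

\section{The two-dimensional cases}

Throughout this section $n\ge3$, and $\bfm\in\Z_{>0}^n$ satisfies
\eqref{range}.

\begin{lemma}\label{nondegenerate}
Let $\theta\in D(\A,\bfm)$ be nonzero and homogeneous of degree
$d<|\bfm|/2$. Then $R_\theta$ is neither constant nor the identity.
\end{lemma}

\begin{proof}
If $R_\theta$ is constant, then $\theta=F\partial$ for a constant
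derivation $\partial$, which kills at most one $\alpha_{H_i}$. So
$d\ge|\bfm|-\max_im_i\ge|\bfm|/2$. If $R_\theta$ is the identity, then
$\theta=FE$ and $Q^{\bfm-\one}$ divides $F$. So
$d\ge|\bfm|-n+1\ge|\bfm|/2$.
\end{proof}

Let $C_n\subset\C^n$ be the set of $p=(p_1,\dots,p_n)$ with distinct
entries, and let $\A_p$ consist of the lines $x_1=p_ix_2$. The map
$C_n\to M_{0,n}$ is smooth and surjective. It is therefore enough to prove
Theorem~\ref{main} for the preimages of the strata, which we also denote by
$\Sigma_d$. We put $x_2=1$ and $x=x_1$. Let $P_d$ be the space of
polynomials in $x$ of degree at most $d$. Define
\begin{align*}
T(p)\colon P_d\oplus P_d&\longrightarrow\bigoplus_{i=1}^n\C[t]/(t^{m_i}),\\
(f,g)&\longmapsto\bigl(f(p_i+t)-p_i\,g(p_i+t)\bigr)_i .
\end{align*}
This is an $|\bfm|\times(2d+2)$ matrix whose entries are polynomials in $p$
with integer coefficients. Its kernel is the part of $D(\A_p,\bfm)$ of
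degree $d$.

\begin{lemma}\label{contraction}
Let $R$ be a rational map of degree $N\ge1$. Let $\varphi\ne0$ be a
rational function with only simple poles and with $\varphi=O(x^{-4})$ at
infinity. Suppose that
\begin{equation}\label{push}
\sum_{R(x)=y}\frac{\varphi(x)}{R'(x)^2}=\varphi(y)
\end{equation}
for all but finitely many $y$. Then $\varphi(R(x))R'(x)^2=N\varphi(x)$.
\end{lemma}

\begin{proof}
The function $|\varphi|$ is integrable over $\C$. By a change of variables,
the function $y\mapsto\sum_{R(x)=y}|\varphi(x)/R'(x)^2|$ has the same
integral. So the triangle inequality applied to \eqref{push} is an equality
for almost all $y$, and each summand is a nonnegative real multiple of the
sum. Thus the rational function $\varphi(x)/(\varphi(R(x))R'(x)^2)$ is real
almost everywhere, and hence constant. By \eqref{push} the constant is
$1/N$.
\end{proof}

The following proposition is the heart of the paper.

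\begin{proposition}\label{transversal}
Suppose that $\delta:=|\bfm|-2d\ge2$ and $p\in\Sigma_d$. Let $(f,g)$ span
$\ker T(p)$. Then the vectors $(\partial T/\partial p_i)(f,g)$,
$1\le i\le n$, span $\coker T(p)$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a linear functional which vanishes on the image of $T(p)$
and on these $n$ vectors. We have to show that $\lambda=0$. Write
\[
\lambda(F_1,\dots,F_n)=\sum_i\Res_{p_i}\lambda_i(x)F_i(x-p_i)\,dx,
\]
where $\lambda_i$ is a linear combination of
$(x-p_i)^{-1},\dots,(x-p_i)^{-m_i}$. Put
\[
\Pi=\prod_i(x-p_i)^{m_i},\qquad R=f/g,\qquad w=f'g-fg'=R'g^2 .
\]
By Lemma~\ref{nondegenerate}, $w\ne0$.

\emph{Step 1: the cokernel.} Let $u=\sum_i\lambda_i$ and
$v=\sum_ip_i\lambda_i$. Since $\lambda$ vanishes on the image, the sum of
the finite residues of $(uF-vG)\,dx$ is zero for all $F,G\in P_d$. So $u$
and $v$ are $O(x^{-d-2})$ at infinity, and
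$\Pi u,\Pi v\in P_{|\bfm|-d-2}$. The function $v-p_iu$ is regular at $p_i$.
Hence $(\Pi v,\Pi u)$ is an element of $D(\A_p,\bfm)$ of degree
$|\bfm|-d-2$. This is less than the second exponent $|\bfm|-d$. Therefore
\[
(\Pi v,\Pi u)=h\cdot(f,g)\qquad\text{for some } h\in P_{\delta-2}.
\]
As $\lambda_i$ is the principal part of $u=hg/\Pi$ at $p_i$, it suffices to
prove $h=0$.

\emph{Step 2: a residue identity.} The vanishing of $\lambda$ on the $i$-th
vector reads
\[
\Res_{p_i}\frac{hg}{\Pi}\,(f'-p_ig'-g)\,dx=0 .
\]
Put $\varphi=hw/\Pi$. We have $w=g(f'-p_ig')-g'(f-p_ig)$, and $f-p_ig$
vanishes to order at least $m_i$ at $p_i$. So $\varphi$ has at most a
simple pole at $p_i$, and
\begin{equation}\label{residue}
\rho_i:=\Res_{p_i}\varphi\,dx=\Res_{p_i}\frac{hg^2}{\Pi}\,dx
=\Res_{p_i}\frac{\varphi}{R'}\,dx .
\end{equation}
Since $\deg w\le2d-2$ and $\deg h\le|\bfm|-2d-2$, we have
$\varphi=O(x^{-4})$ and $hg^2/\Pi=O(x^{-2})$ at infinity. In particular
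$\varphi=\sum_i\rho_i/(x-p_i)$.

\emph{Step 3: proof of \eqref{push}.} For a general $y\in\C$ consider the
form
\[
\omega=\frac{hg^2}{\Pi}\cdot\frac{dx}{R-y}.
\]
It is regular outside $R^{-1}(y)\cup\{p_1,\dots,p_n\}$, and in particular
at infinity. At a point of $R^{-1}(y)$ its residue is $\varphi/(R')^2$.
Near $p_i$ we write
\[
(p_i-y)\,\omega=\frac{hg^2}{\Pi}\,dx
-\frac{f-p_ig}{\Pi}\cdot\frac{hg}{R-y}\,dx .
\]
The last term is regular at $p_i$ because $R(p_i)\ne y$. So
$\Res_{p_i}\omega=\rho_i/(p_i-y)$ by \eqref{residue}. The residue theorem
now gives \eqref{push}.

\emph{Step 4: conclusion.} Suppose that $h\ne0$, so that $\varphi\ne0$. By
Lemma~\ref{contraction},
\begin{equation}\label{pull}
\varphi(R(x))R'(x)^2=N\varphi(x),\qquad N=\deg R.
\end{equation}
Let $p_i$ be a pole of $\varphi$. Then $\rho_i\ne0$, so \eqref{residue}
shows that $g$ vanishes at $p_i$ to order less than $m_i$. Hence
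$R-p_i=(f-p_ig)/g$ vanishes at $p_i$, say to order $j\ge1$. The two sides
of \eqref{pull} have orders $j-2$ and $-1$ at $p_i$. So $j=1$, and
comparing residues gives $R'(p_i)=N$. On the other hand, \eqref{residue}
now gives $R'(p_i)=1$. Thus $R$ is a M\"obius transformation fixing every
pole of $\varphi$. There are at least four such poles, because they are
simple and $\varphi=O(x^{-4})$. So $R$ is the identity, which contradicts
Lemma~\ref{nondegenerate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (2) and (3)]
Let $\delta=|\bfm|-2d\ge2$, and let $Z_d\subseteq C_n$ be the scheme
defined by the maximal minors of $T$. Its support is
$\bigcup_{d'\le d}\Sigma_{d'}$. We use three standard facts on
determinantal schemes \cite[Chapter II]{ACGH}.
\begin{enumerate}
\item[(a)] Every component of $Z_d$ has codimension at most $\delta-1$. If
all have codimension $\delta-1$, then $Z_d$ is Cohen--Macaulay.
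\item[(b)] If $\ker T(p)$ is spanned by $(f,g)$, the tangent space of $Z_d$
at $p$ is the kernel of the map $\C^n\to\coker T(p)$,
$\xi\mapsto(\partial_\xi T)(f,g)$.
\item[(c)] If $\dim\ker T(p)\ge2$, the tangent space of $Z_d$ at $p$ is
$\C^n$.
\end{enumerate}
At $p\in\Sigma_d=Z_d\setminus Z_{d-1}$ the kernel has dimension one and the
cokernel has dimension $\delta-1$. By (a), (b) and
Proposition~\ref{transversal}, $Z_d$ is smooth of codimension $\delta-1$ at
$p$. This holds for every $d<\lfloor|\bfm|/2\rfloor$, so the complement
$\Sigma_{\lfloor|\bfm|/2\rfloor}$ of these strata is open and dense. This
proves (2).

It also follows that $Z_{d-1}$ has codimension at least $\delta+1$. By (a),
$\Sigma_d$ is dense in $Z_d$, and $Z_d$ is Cohen--Macaulay. It is regular
in codimension one, so it is reduced and normal by Serre's criterion. At a
point of $Z_{d-1}$ the kernel of $T$ has dimension at least two, so $Z_d$
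is singular there by (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (1)]
From \eqref{range} and $n\ge3$ we get $b(\bfm)\le\lfloor|\bfm|/2\rfloor$.
The stratum $\Sigma_{\lfloor|\bfm|/2\rfloor}$ is nonempty. So we may assume
$d<\lfloor|\bfm|/2\rfloor$.

Suppose that $p\in\Sigma_d$, and let $(f,g)$ span $\ker T(p)$. The
codimension $|\bfm|-2d-1$ of the stratum in $M_{0,n}$ is at most $n-3$, so
$2d\ge|\bfm|-n+2$. By Lemma~\ref{nondegenerate}, the polynomials $f-p_ig$
and $F=xg-f$ are nonzero. The former give $d\ge m_i$. The latter vanishes
at every $p_i$, which gives $d\ge n-1$. It remains to exclude the case
where $d=n-1$ and all $m_i\ge2$. In that case $\deg F=n$, and the identity
$F=(x-p_i)g-(f-p_ig)$ shows that $F'(p_i)=g(p_i)$ for every $i$. Hence
$F'=g$. But $F$ and $g$ have the same leading coefficient, which is a
contradiction. Thus $d\ge b(\bfm)$.

Conversely, let $d\ge b(\bfm)$. Then $d\ge2$. At most $d$ of the numbers
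$m_i-1$ are nonzero, each is at most $d-1$, and their sum is at most
$2d-2$. Complete the nonzero ones with zeros to a list of length $d$.
Since $d(d-1)\ge2d-2$, we can increase the entries, keeping each at most
$d-1$, until their sum is $2d-2$. By Theorem~\ref{dynamics} (1), the
nonzero entries are the multiplicities of the critical points of a
critically fixed map $R$ of degree $d$.

For $m_i\ge2$, let $H_i$ be the corresponding critical point. For $m_i=1$,
choose the $H_i$ among the remaining fixed points. They can be chosen
distinct by Theorem~\ref{dynamics} (3), since $n\le d+1$. Write
$R=R_\theta$, where $\theta$ has coprime coefficients. Then
$\theta\in D(\A,\bfm)$ by \eqref{dictionary}. As $d<|\bfm|/2\le d_2$, it is
a polynomial multiple of the basis element of degree $d_1$. Coprimality
gives $d_1=d$.
\end{proof}

The case $d_2-d_1=n-2$ occurs exactly when there is an
$(\bfm-\one)$-universal derivation (cf.\ \cite{Abe,AMRW}). Indeed, the
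equality means $2(d_1-1)=|\bfm-\one|$, and then the basis element of degree
$d_1$ is universal by Lemmas~\ref{nondegenerate} and \ref{jacobian}.
Conversely, a universal derivation has coprime coefficients and degree
$(|\bfm|-n+2)/2<|\bfm|/2$, so its degree is $d_1$. Thus
Proposition~\ref{critfixed} and Theorem~\ref{graphs} describe all the
strata of dimension zero. The lines with $m_i=1$ are fixed points of $R$
which are not critical.

\begin{example}
Let $\bfm\equiv3$. Then $b(\bfm)=n+1$. The possible exponents are
$(d,3n-d)$ with $n+1\le d\le3n/2$, and $\dim\Sigma_d=2(d-n-1)$ in $M_{0,n}$
for $d<3n/2$. The only connected graph whose vertices all have degree two
is a cycle, and the dihedral arrangement $I_2(n)$ has a
$\mathbf{2}$-universal derivation \cite{Y02}. Hence the exponents are
$(n+1,2n-1)$ if and only if $\A$ is linearly equivalent to $I_2(n)$.
\end{example}

\begin{corollary}\label{bounds}
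Let $\tau$ be the transcendence degree over $\Q$ of the field generated by
the cross-ratios of the lines of $\A$.

{\rm(1)} We have $d_2-d_1\le n-2-\tau$.

{\rm(2)} Suppose that $n$ is even, that $H_1,\dots,H_n$ are real and in
cyclic order, and that $\sum_i(-1)^im_i\equiv2\pmod4$. Then
$d_2-d_1\le n-4$.

{\rm(3)} Suppose that $(\A,\bfm)$ is the Ziegler restriction of an
arrangement $\B$ in $\C^3$ whose characteristic polynomial is
$(t-1)(t-e_1)(t-e_2)$ with integers $e_1\le e_2$. If
$e_2-e_1\ge n-3-\tau$, then $\B$ is free.
\end{corollary}

\begin{proof}
(1) If $d_2-d_1\le1$, use $\tau\le n-3$. Otherwise $\A$ lies in a
subvariety of $M_{0,n}$ which is defined over $\Q$ and has dimension
$n-2-(d_2-d_1)$.

(2) The difference $d_2-d_1$ is even. It is not $n-2$, by
Proposition~\ref{modfour} applied to $\bfk=\bfm-\one$.

(3) We have $d_1+d_2=e_1+e_2$. By \cite{Y05}, $d_1d_2\le e_1e_2$, with
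equality if and only if $\B$ is free. If $\B$ were not free, we would get
$d_2-d_1\ge e_2-e_1+2$, contrary to (1).
\end{proof}

For $\tau=0$, parts (1) and (3) are results of Abe \cite{Abe}.

\section{The Coxeter cases}

Let $\A$ be the complexification of an irreducible Coxeter arrangement of
rank $\ell\ge3$. We write $\bfk(\alpha)$ for $\bfk(\ker\alpha)$.
Theorem~\ref{coxeter} consists of the next two propositions.

\begin{proposition}
If a $\bfk$-universal derivation exists, then $\bfk$ appears in
Table~\ref{T1}.
\end{proposition}

\begin{proof}
By Proposition~\ref{local}, every irreducible localization has a universal
derivation. On a localization of type $A_2$, Lemma~\ref{jacobian} shows
that
\begin{equation}\label{A2}
|\bfk_X|/2-\bfk(H)\in\Z_{\ge0}\qquad(H\in\A_X).
\end{equation}
In particular, if $\bfk$ is constant there, its value is even.

Now let $\A_X$ be irreducible of rank three and let $H\in\A_X$. Let $t_H$
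be the number of rank two localizations of $\A_X$ which contain $H$ and at
least two other members. Let $H^\perp$ be the set of $H'\in\A_X$ such that
$\{H,H'\}$ is a rank two localization. Every member of $\A_X$ other than
$H$ lies in exactly one rank two localization together with $H$. So
Proposition~\ref{linear} becomes
\begin{equation}\label{three}
(t_H-1)\,\bfk(H)+\sum_{H'\in H^\perp}\bfk(H')=|\bfk_X|/3 .
\end{equation}
We also recall that every localization is conjugate to one given by a
subdiagram of the Coxeter diagram, and that two adjacent simple edges give
conjugate localizations.

\emph{Case 1: $A_\ell$.} Put $k_{ij}=\bfk(x_i-x_j)$. In type $A_3$ we have
$t_H=2$, and \eqref{three} gives $k_{ij}+k_{rs}=k_{ir}+k_{js}$ for distinct
$i,j,r,s$. Hence $a_i:=(k_{ij}+k_{ir}-k_{jr})/2$ does not depend on $j$ and
$r$, and $k_{ij}=a_i+a_j$. By \eqref{A2}, $a_i\in\Z_{\ge0}$. The same
conclusion holds for $A_2$.

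\emph{Case 2: $B_\ell$.} Consider the localization of type $B_3$ at
$x_i=x_j=x_r=0$. For $H=\ker(x_j\pm x_r)$ we have $t_H=3$ and
$H^\perp=\{\ker x_i\}$. So
\[
2\,\bfk(x_j\pm x_r)+\bfk(x_i)=|\bfk_X|/3 .
\]
Hence $\bfk(x_j+x_r)=\bfk(x_j-x_r)$. This number equals $a_j+a_r$, by
Case 1 applied to the localization at $x_1=\dots=x_\ell$. The same equation
then shows that $c:=\bfk(x_i)-2a_i$ does not depend on $i$. On the
localization at $x_1=x_2=0$, Proposition~\ref{modfour} gives
\[
2c=\bfk(x_1)-\bfk(x_1-x_2)+\bfk(x_2)-\bfk(x_1+x_2)\equiv0\pmod4 .
\]
So $c=2s$ for an integer $s$, and $a_i+s\ge0$ because $\bfk\ge0$.

\emph{Case 3: $D_\ell$ and $E_\ell$.} First take $D_4$. Apply Case 1 to the
localizations at $x_i=x_j=x_r=0$. We find that
$\bfk(x_i-x_j)+\bfk(x_i+x_j)$ is a constant $2c$. Write
$\bfk(x_i\mp x_j)=c\pm c_{ij}$. The localization at the line through
$\epsilon\in\{\pm1\}^4$ also has type $A_3$, and it gives
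\[
\epsilon_1\epsilon_2c_{12}+\epsilon_3\epsilon_4c_{34}
=\epsilon_1\epsilon_3c_{13}+\epsilon_2\epsilon_4c_{24}
=\epsilon_1\epsilon_4c_{14}+\epsilon_2\epsilon_3c_{23}.
\]
The six functions $\epsilon_i\epsilon_j$ are linearly independent. So all
$c_{ij}=0$, and $\bfk$ is constant. In general, two non-orthogonal members
of $\A$ lie in a localization of type $A_2$, and this lies in one of type
$D_4$. Since $\A$ is irreducible, $\bfk$ is constant. Its value is even by
\eqref{A2}.

\emph{Case 4: $H_3$ and $H_4$.} The $15$ planes of $H_3$ form five
orthogonal triples $\{H,H',H''\}$, with $t_H=4$ and $H^\perp=\{H',H''\}$.
Thus
\[
3\,\bfk(H)+\bfk(H')+\bfk(H'')=|\bfk|/3
\]
for every ordering of the triple, and so $\bfk\equiv|\bfk|/15$. In $H_4$,
two non-orthogonal members lie in a localization of type $H_3$. So $\bfk$
is again constant. In both cases its value is even by \eqref{A2}.

\emph{Case 5: $F_4$.} A localization of type $B_2$ consists of two
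orthogonal pairs. It lies in localizations of types $B_3$ and $C_3$, and
each pair plays the role of $x_j\pm x_r$ in one of them. By Case 2, $\bfk$
is constant on each pair. Hence $\bfk(x_1)=\bfk(x_2)=\bfk(x_3)$, and so
$a_1=a_2=a_3$, in every localization of type $B_3$ or $C_3$. Every
localization of type $A_2$ lies in one of these, so $\bfk$ is constant and
even on it. Each of the two orbits is an irreducible arrangement of type
$D_4$, in which two non-orthogonal members lie in a localization of $\A$ of
type $A_2$. Therefore $\bfk$ is constant and even on each orbit.
\end{proof}

In type $A$, the multiplicities $a_i+a_j$ are familiar from the work on
free multiplicities in \cite{ANN,DP}. The existence part rests on known
constructions. The integrals below are of the kind used by Bandlow and
Musiker \cite{BM} and by Feigin, Wang and Yoshinaga \cite{FWY}.

\begin{proposition}
Every multiplicity in Table~\ref{T1} admits a universal derivation.
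\end{proposition}

\begin{proof}
Let $D$ be a primitive derivation. Then $\nabla_D^{-a}E$ is universal for
$\bfk\equiv2a$ by \cite{Y02}. For $F_4$, let $D_1$ be a primitive
derivation of the first orbit. Then
$\nabla_D^{-a'}\nabla_{D_1}^{a'-a}E$ is universal for $\bfk=(2a,2a')$ by
\cite{ATW}.

We treat $A_\ell$ and $B_\ell$ together. For $A_\ell$ put $x_0=0$, $s=a_0$
and $e=1$. For $B_\ell$ put $e=2$. Define
\[
G(x)=\int_0^xt^{es}\prod_{j=1}^{\ell}(t^e-x_j^e)^{a_j}\,dt,\qquad
\zeta=\sum_{i=1}^{\ell}G(x_i)\,\partial_{x_i}.
\]
Here $\int_0^xt^c\,dt$ means $x^{c+1}/(c+1)$; the exponent $c=-1$ does not
occur. Putting $t=x_i\sigma$, we get
\begin{equation}\label{integral}
G(x_i)=x_i^{e(s+a_i)+1}\int_0^1\sigma^{es}(\sigma^e-1)^{a_i}
\prod_{j\ne i}(x_i^e\sigma^e-x_j^e)^{a_j}\,d\sigma .
\end{equation}
This is a polynomial divisible by $x_i^{\bfk(x_i)+1}$. Near a general point
of $x_i=x_j$, the difference $G(x_i)-G(x_j)$ is an ordinary integral from
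$x_j$ to $x_i$, so it vanishes to order at least $a_i+a_j+1$. For $e=2$ the
function $G$ is odd, and the same applies to $G(x_i)+G(x_j)$ along
$x_i=-x_j$. Thus $\zeta\in D(\A,\bfk+\one)$. Its degree is
$1+e(s+a_1+\dots+a_\ell)=1+|\bfk|/\ell$.

By Lemma~\ref{jacobian} it remains to show $J(\zeta)\ne0$. Use the
lexicographic order with $x_\ell>\dots>x_1$, and put
$c=e(s+a_1+\dots+a_{i-1})$. The largest monomial that can occur in
\eqref{integral} is $x_i^{c+ea_i+1}\prod_{j>i}x_j^{ea_j}$. Its coefficient
is, up to sign,
\[
\int_0^1\sigma^c(1-\sigma^e)^{a_i}\,d\sigma
=\frac{e^{a_i}\,a_i!}{\prod_{j=0}^{a_i}(c+1+ej)}\ne0 .
\]
The exponent vectors of these leading monomials form a triangular matrix
with positive diagonal. So $G(x_1),\dots,G(x_\ell)$ are algebraically
independent, and $J(\zeta)\ne0$.
\end{proof}

\section{Conclusion}

Table~\ref{T2} lists, for every positive multiplicity on $n\ge3$ lines, all
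the exponents that occur and the locus in $M_{0,n}$ where they occur. Its
first three rows are the cases found in \cite{WY}. The last row, and the
completeness of the list, are given by Theorem~\ref{main}. The loci of
dimension zero are described by plane graphs, and Table~\ref{T1} settles
the existence of universal derivations on Coxeter arrangements of higher
rank.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
multiplicity & exponents & locus\\
\hline
$2m_i>|\bfm|$ & $(|\bfm|-m_i,\ m_i)$ & all of $M_{0,n}$\\
\hline
$|\bfm|<2n-2$ & $(|\bfm|-n+1,\ n-1)$ & all of $M_{0,n}$\\
\hline
\eqref{range} & $(\lfloor|\bfm|/2\rfloor,\ \lceil|\bfm|/2\rceil)$
 & open and dense\\
\hline
\eqref{range} & $(d,\ |\bfm|-d)$ for each $d$ with
 & nonempty and smooth, of\\
 & $b(\bfm)\le d<\lfloor|\bfm|/2\rfloor$
 & dimension $n-2-(|\bfm|-2d)$\\
\hline
\end{tabular}
\caption{The exponents of two-dimensional multiarrangements}\label{T2}
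\end{table}

Two questions are not answered here. We do not know whether the strata of
positive dimension are always irreducible. We also give no closed formula
for the stratum containing a prescribed arrangement. For the Coxeter
arrangement $B_2$ this remains open \cite{M26}, although
Corollary~\ref{bounds} (2) gives the exponents whenever the alternating sum
of the multiplicities is $2$ modulo $4$.

\end{document}
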